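\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remnn}{Remark}
\newtheorem*{remsnn}{Remarks}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The $p$-Kostka numbers of the Brauer algebra}
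\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We determine the multiplicities of the Young modules of Hartmann and Paget in the permutation modules of the Brauer algebra $B_r(\delta)$, for every $p$ and every $\delta\in k$. For $p$ odd and $\delta$ in the prime field they are the coefficients of the product of a restricted irreducible character of a symplectic group and a Frobenius twisted irreducible character of a general linear group. For $p=2$, and for the sign twisted permutation modules, a spin group replaces the symplectic group. We deduce an analogue of Klyachko's formula, an elementary criterion for a Young module to occur in a permutation module, and the irreducible characters and decomposition numbers of the Schur algebras of Henke and Koenig. Conversely, every weight multiplicity of a restricted irreducible module for a symplectic group in odd characteristic is the multiplicity of such a Young module.
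\end{abstract}

\maketitle

\section*{Introduction}
In characteristic $p$ the permutation modules $M(\alpha)$ of a symmetric group are direct sums of Young modules $Y(\lambda)$, and the multiplicities are called $p$-Kostka numbers. They are the weight multiplicities of the irreducible polynomial modules for the general linear group; see \cite{James} and \cite[3.6]{Don}. Much of what is known about them, such as Klyachko's formula \cite{Kl}, can be read off from this description.

Hartmann and Paget \cite{HP} constructed permutation modules $\mc M(\alpha)$ and Young modules $\mc Y(\lambda)$ for the Brauer algebra $B_r(\delta)$. Donkin and Tange \cite{DT} obtained them by a Schur functor from tensor products of symmetric powers. Henke and Koenig \cite{HK1,HK2} showed that the endomorphism algebra $S_B(l,r,\delta)$ of the sum of the $\mc M(\alpha)$, $\alpha\in\mb N^l$, is quasihereditary, gave a basis for it and classified its irreducible modules. This leaves the problem of finding the multiplicities $[\mc M(\alpha):\mc Y(\lambda)]$ or, equivalently, the irreducible characters of $S_B(l,r,\delta)$. The earlier results that we know of concern characteristic $0$, where the decomposition numbers of $B_r(\delta)$ were found in \cite{Martin} and \cite{CdV}, and the regular module $\mc M((1^r))$, whose summands correspond to tilting modules by \cite[Prop.~2.1]{DT}. In this paper we solve the problem in all positive characteristics, in the same sense in which it is solved for the symmetric group.

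In characteristic $0$ the operators on $S(k^n\otimes k^l)$ which commute with the orthogonal group come from the Lie algebra $\mf{sp}_{2l}$; see \cite{KV} and \cite{Howe}. For the exterior algebra, Adamovich and Rybnikov \cite{AR} proved a version of this duality in characteristic $p$ in which both partners are algebraic groups. For the symmetric algebra the situation is different, because the Laplacians have divided powers and the invariant quadrics do not. What acts is the Lie algebra together with a parabolic subgroup. Such a pair only sees $n$ modulo $p$, and this allows us to move the negative highest weights of the classical theory into the restricted region.

The paper is arranged as follows. Section~\ref{s.prelim} contains the definitions of the modules for the Brauer algebra and a lemma on modules for a Lie algebra and a parabolic subgroup. In Section~\ref{s.algebra} we assemble the algebras $S_B(l,r,\delta)$ for all $r$ into one algebra $\mc A$ with a triangular decomposition, and we express the multiplicities by its irreducible modules.

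Section~\ref{s.main} contains the main result, Theorem~\ref{thm.main}. For $p$ odd and $\delta\in\mb F_p$ it says the following. Write $\lambda=\lambda^0+p\lambda^1$ with $\lambda^0$ $p$-restricted, and let $c$ be the least integer $\ge\lambda^0_1$ with $2c=-\delta$ in $k$. Then
$$[\mc M(\alpha):\mc Y(\lambda)]=\sum_{\beta+p\gamma=\alpha}\dim L_{\Sp_{2l}}(c-\lambda^0_l,\ldots,c-\lambda^0_1)_{(c,\ldots,c)-\beta}\cdot\dim L_{\GL_l}(\lambda^1)_\gamma .$$
For $p=2$ the group $\Sp_{2l}$ is replaced by $\Spin_{2l}$, and there is an extra factor when $\delta=1$. To verify relations in $\mc A$ we replace $\delta$ by a large integer congruent to it modulo $p$ and work on tensor space, a technique from \cite{DT}. The easy case $\delta\notin\mb F_p$ is Proposition~\ref{prop.generic}. In Section~\ref{s.twisted} we prove the corresponding theorem for the twisted permutation modules.

In Section~\ref{s.appl} we draw the consequences. Corollary~\ref{cor.criterion} says exactly which Young modules occur in a given permutation module, and it involves no unknown characters. Theorem~\ref{thm.decomp} gives the decomposition numbers of $S_B(l,r,\delta)$. Corollary~\ref{cor.converse} shows that irreducible characters of symplectic groups cannot be avoided in the main theorem.

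For rational representations of reductive groups our reference is \cite[Part~II]{Jan}, and for the Schur algebra $S(l,t)$ and polynomial representations it is \cite{Green}. The action of Brauer diagrams on tensor space is described in \cite{LZ}.

\section{Preliminaries}\label{s.prelim}
\subsection{Permutation modules and Young modules}\label{ss.brauer}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $\delta\in k$, and $r\ge0$ and $l\ge1$ are integers. We exclude the algebra $B_2(0)$, so $(r,\delta)\ne(2,0)$.

Let $\e_1,\ldots,\e_l$ be the standard basis of $\mb Z^l$, put $\one=(1,\ldots,1)$, and put $|\alpha|=\sum_i\alpha_i$ for $\alpha\in\mb Z^l$. Let $\Lambda^+\subseteq\mb N^l$ be the set of partitions with at most $l$ parts, and put
$$\Omega_r=\{\alpha\in\mb N^l\mid r-|\alpha|\in2\mb N\},\qquad\Omega_r^+=\Omega_r\cap\Lambda^+.$$
A partition $\lambda$ is {\it $p$-restricted} if $\lambda_i-\lambda_{i+1}<p$ for all $i\le l$, where $\lambda_{l+1}=0$. Every $\lambda\in\Lambda^+$ is uniquely of the form $\lambda^0+p\lambda^1$ with $\lambda^0,\lambda^1\in\Lambda^+$ and $\lambda^0$ $p$-restricted. The Weyl module and the irreducible module for $\GL_l$ of highest weight $\lambda$ are denoted by $V(\lambda)$ and $L(\lambda)$. Their characters are polynomials $s_\lambda$ and $\ell_\lambda$ in $x=(x_1,\ldots,x_l)$.

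Let $\mc B(t,u)$ be the vector space whose basis consists of the Brauer diagrams with $t$ nodes in the bottom row and $u$ nodes in the top row. The product $dd'$ is obtained by putting $d$ on top of $d'$ and replacing each closed loop by a factor $\delta$. The Brauer algebra is $B_r=B_r(\delta)=\mc B(r,r)$.

Let $t=r-2s$ with $s,t\ge0$. Then $\mc B(t,r)$ is a $(B_r,k\Sym_t)$-bimodule. Let $Z_s$ be its quotient by the span of the diagrams with a horizontal edge in the bottom row. For a $k\Sym_t$-module $N$ put $\Ind N=\mc B(t,r)\otimes_{k\Sym_t}N$, and abbreviate $Z_s\otimes_{k\Sym_t}N$ to $Z_s\otimes N$. For $\alpha\in\mb N^l$ and $\lambda\in\Lambda^+$ of size $t$, let $\Sym_\alpha$ be the Young subgroup, and let $M(\alpha)$, $S(\lambda)$ and $Y(\lambda)$ be the permutation, Specht and Young module of $\Sym_t$. The {\it permutation module} and the {\it cell module} of $B_r$ are
$$\mc M(\alpha)=\Ind M(\alpha)=\mc B(t,r)_{\Sym_\alpha},\qquad\mc S(\lambda)=Z_s\otimes S(\lambda).$$
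Here the subscript denotes coinvariants for the action on the bottom row, so $\mc M(\alpha)$ has a basis of {\it classes} of diagrams. The {\it Young module} $\mc Y(\lambda)$ is the indecomposable summand of $\Ind Y(\lambda)$ which is mapped onto $Z_s\otimes Y(\lambda)$ by the canonical epimorphism; see \cite[Sect.~6]{HP}. Its existence and uniqueness will also follow from the proof of Proposition~\ref{prop.mult}. None of these modules changes when we add zero parts, so we may always increase $l$.

The composition $\alpha$ divides a row of $t$ nodes into consecutive blocks, and we say that the nodes of the $i^{\rm th}$ block have {\it colour} $i$. The {\it type} of a set of horizontal edges is the array $C=(C_{ij})_{i\le j}$, where $C_{ij}$ is the number of edges that join the colours $i$ and $j$. Put $|C|=\sum C_{ij}$ and $\wt C=\sum C_{ij}(\e_i+\e_j)$. The classes with at least $m$ horizontal edges in the bottom row span a submodule $\mc M(\alpha)^m$. By recording the type of these edges and then deleting them we obtain
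\begin{equation}\label{eq.layers}
\mc M(\alpha)^m/\mc M(\alpha)^{m+1}\cong\bigoplus_{|C|=m}Z_{s+m}\otimes M(\alpha-\wt C),
\end{equation}
where the terms with $\alpha-\wt C\notin\mb N^l$ are omitted.

Assertion (i) below is essentially in \cite{HK1}. We include a proof, which uses the argument of \cite[Lem.~2.4]{DT}, in order to cover $\delta=0$.

\begin{lem}\label{lem.hom}
Let $\alpha,\beta\in\Omega_r$ and put $t=|\alpha|=r-2s$ and $u=|\beta|$.
\begin{enumerate}[{\rm(i)}]
\item Multiplication from the right gives an isomorphism
$$\big(\mc B(u,t)_{\Sym_\beta}\big)^{\Sym_\alpha}\stackrel{\sim}{\to}\Hom_{B_r}(\mc M(\alpha),\mc M(\beta)).$$
\item If $s'<s$, then $\Hom_{B_r}(\mc M(\alpha),Z_{s'}\otimes N)=0$ for every $k\Sym_{r-2s'}$-module $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v\in\mc B(t,r)$ be the identity diagram on $t$ nodes followed by the $s$ top edges $\{t+2i-1,t+2i\}$. It generates $\mc B(t,r)$ as a $B_r$-module: if $t>0$ it has a left inverse in $\mc B(r,t)$, and if $t=0$ then $\Sym_r$ is transitive on the diagrams.

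Let $\{a,a+1\}$ be one of these $s$ edges. If $r\ge3$, choose a node $b\ne a,a+1$. Let $d\in B_r$ be the diagram with the top edge $\{a,a+1\}$, the bottom edge $\{a+1,b\}$, an edge from the bottom node $a$ to the top node $b$, and otherwise straight vertical edges. If $r=2$, let $d$ be $\delta^{-1}$ times the diagram with two horizontal edges. In both cases $dv=v$. So, if $z$ is the image of $v$ under a homomorphism as in (i) or (ii), then $z=dz$. It follows that $z$ only involves diagrams which contain all the $s$ top edges of $v$. This proves (ii).

In (i) we get $z=vz'$ for a unique $z'\in\mc B(u,t)_{\Sym_\beta}$. Since $\Sym_\alpha\subseteq\Sym_r$ fixes the class of $v$, it fixes $z'$. Conversely, right multiplication by an invariant $z'$ is a well-defined homomorphism, and it sends $v$ to $vz'$.
\end{proof}

\subsection{Modules for a Lie algebra and a parabolic subgroup}\label{ss.pairs}
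Let $G$ be $\Sp_{2l}$ or $\Spin_{2l}$. Whenever the second group occurs we assume that $l\ge3$. The weight lattice is $\mb Z^l$ for $\Sp_{2l}$ and $\mb Z^l+\frac12\mb Z\one$ for $\Spin_{2l}$. The simple roots are the $\e_i-\e_{i+1}$ together with $2\e_l$ or $\e_{l-1}+\e_l$, respectively. Let $H$ be the Levi subgroup with the roots $\e_i-\e_j$, and let $P_G$ be the parabolic subgroup generated by $H$ and the positive root subgroups. There is a natural isogeny $H\to\GL_l$, and every weight of the form $c\one$ is a character of $P_G$. We write $V_G(\mu)$, $L_G(\mu)$ and $L_H(\mu)$ for Weyl modules and irreducible modules, and $N^{(1)}$ for a Frobenius twist.

For $\lambda\in\Lambda^+$ and a weight $c\one$ of $G$ put
$$\lambda[c]=(c-\lambda_l,\ldots,c-\lambda_1).$$
Then $L_H(\lambda[c])\cong L(\lambda)^*\otimes k_{c\one}$. If $\lambda$ is $p$-restricted, then $\lambda[c]$ is a restricted weight of $G$ if and only if
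\begin{equation}\label{eq.restricted}
\begin{aligned}
&c\in\mb Z\text{ and }0\le c-\lambda_1<p&&\text{for }G=\Sp_{2l},\\
&c\in\tfrac12\mb Z\text{ and }0\le2c-\lambda_1-\lambda_2<p&&\text{for }G=\Spin_{2l}.
\end{aligned}
\end{equation}
So the image of $2c$ in $\mb F_p$ can be prescribed and then determines $c$, unless $G=\Sp_{2l}$ and $p=2$.

We will use the following results.
\begin{enumerate}[{\rm(R1)}]
\item If $\mu$ is restricted, then $L_G(\mu)$ is irreducible for $\Lie G$ (Curtis; see \cite[II.3.15]{Jan}).
\item The weight spaces of $L_G(\mu)$ for the weights with the same coordinate sum as $\mu$ form a $P_G$-submodule isomorphic to $L_H(\mu)$ (Smith; see \cite[II.2.11]{Jan}).
\item If $\mu$ is restricted and $\nu$ is dominant, then $L_G(\mu+p\nu)\cong L_G(\mu)\otimes L_G(\nu)^{(1)}$, and the same holds for $\GL_l$ (Steinberg; see \cite[II.3.16]{Jan}).
\item If $p=2$ and $\mu$ is a restricted weight of $\Sp_{2l}$ with $\mu_l=0$, then $L_{\Sp_{2l}}(\mu)$ is irreducible for the subgroup $\SO_{2l}$ (see \cite[\S11]{St} and \cite[Thm.~4.1]{Seitz}).
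\end{enumerate}

Let $\mf d$ be a $G$-stable subalgebra of $\Lie G$ which contains $\Lie H$. A {\it $(\mf d,P_G)$-module} is a rational $P_G$-module $X$ with an action of $\mf d$, such that $\mf d\otimes X\to X$ is $P_G$-equivariant and $\mf d\cap\Lie P_G$ acts by the differential of the action of $P_G$.

\begin{lem}\label{lem.pair}
Let $\lambda=\lambda^0+p\lambda^1\in\Lambda^+$, and assume that $\lambda^0[c]$ is dominant and that $L_G(\lambda^0[c])$ is irreducible for $\mf d$. Let $X$ be an irreducible $(\mf d,P_G)$-module with a $P_G$-submodule isomorphic to $L_H(\lambda[c])$. Then
$$X\cong L_G(\lambda^0[c])\otimes(L(\lambda^1)^*)^{(1)},$$
where $\mf d$ and the unipotent radical of $P_G$ act trivially on the second factor.
\end{lem}
\begin{proof}
Call the right hand side $X'$. It is a $(\mf d,P_G)$-module, since $\Lie P_G$ kills the second factor. Its $\mf d$-submodules are the spaces $L_G(\lambda^0[c])\otimes N$, with $N$ a subspace of the second factor. Such a space is $H$-stable only if $N$ is, so $X'$ is irreducible. By (R2) and (R3), $X'$ has a $P_G$-submodule isomorphic to $L_H(\lambda[c])$. Therefore $X$ and $X'$ are both quotients of
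$$Y=U(\mf d)\otimes_{U(\mf d\cap\Lie P_G)}L_H(\lambda[c]),$$
on which $P_G$ acts diagonally. Grade $Y$ by the coordinate sum of the weights. By the PBW theorem the top piece is $L_H(\lambda[c])$, which is irreducible for $H$ and generates $Y$. So every proper submodule lies in the sum of the other pieces, and $Y$ has only one irreducible quotient.
\end{proof}

\section{The algebra of homomorphisms between permutation modules}\label{s.algebra}

Define
$$\mc A=\bigoplus_{\alpha,\beta\in\mb N^l}1_\beta\mc A1_\alpha,\qquad1_\beta\mc A1_\alpha=\big(\mc B(|\beta|,|\alpha|)_{\Sym_\beta}\big)^{\Sym_\alpha}.$$
If $\varphi\in1_\beta\mc A1_\alpha$ and $\psi\in1_\gamma\mc A1_\beta$ are represented by linear combinations of diagrams $\dot\varphi$ and $\dot\psi$, then $\psi\varphi$ is defined as the class of $\dot\varphi\dot\psi$. This makes $\mc A$ an algebra with orthogonal idempotents $1_\alpha$, the classes of the identity diagrams. Put $f_r=\sum_{\alpha\in\Omega_r}1_\alpha$. By Lemma~\ref{lem.hom}(i) we have
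\begin{equation}\label{eq.SB}
f_r\mc Af_r=\End_{B_r}\Big(\bigoplus_{\alpha\in\Omega_r}\mc M(\alpha)\Big)=S_B(l,r,\delta).
\end{equation}
We only consider $\mc A$-modules $M$ with $M=\bigoplus_\alpha1_\alpha M$. They are graded by $|\alpha|$. If the $1_\alpha M$ are finite dimensional, we put $\ch M=\sum_\alpha\dim(1_\alpha M)\,x^\alpha$. An infinite sum $\sum_\alpha a_\alpha$ with $a_\alpha\in\mc A1_\alpha$ acts on every module, and we call such a sum an {\it operator}.

The $\Sym_\alpha\times\Sym_\beta$-orbit of a diagram in $\mc B(|\beta|,|\alpha|)$ is determined by a triple $(C,A,D)$. Here $C$ and $D$ are the types of the horizontal edges in the bottom and the top row, and $A_{ji}$ is the number of edges from a top node of colour $i$ to a bottom node of colour $j$. Let $[C,A,D]$ be the sum of the distinct classes in this orbit. These elements form a basis of $\mc A$, the basis of \cite{HK1}. Define $\xi_A=[0,A,0]$ and the operators
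$$q^C=\sum_{A\text{ diagonal}}[C,A,0],\qquad\Delta^{(D)}=\sum_{A\text{ diagonal}}[0,A,D].$$
If $C$ or $D$ consists of a single edge with colours $i$ and $j$, we write $q_{ij}$ and $\Delta_{ij}$.

A class in $\mc B(|\beta|,|\alpha|)_{\Sym_\beta}$ is given by a partial matching $\pi$ of the top nodes, the function $\phi$ which assigns to each unmatched top node the colour of its partner, and the type $C$. The factor $\Delta^{(D)}$ sums over the $\pi$ of type $D$, the factor $\xi_A$ sums over the $\phi$ with matrix $A$, and $q^C$ adds bottom edges. Therefore
\begin{equation}\label{eq.pbw}
[C,A,D]=q^C\xi_A\Delta^{(D)}\qquad\text{and}\qquad q^C=\prod_{i\le j}q_{ij}^{C_{ij}},
\end{equation}
and the $q_{ij}$ commute.

The $\xi_A$ span the subalgebra
$$\mc A^0=\bigoplus_{t\ge0}\End_{k\Sym_t}\Big(\bigoplus_{|\alpha|=t}M(\alpha)\Big)=\bigoplus_{t\ge0}S(l,t).$$
Its modules are the polynomial $\GL_l$-modules, with $g\in\GL_l$ acting by the operator $\rho(g)=\sum_A\big(\prod g_{ji}^{A_{ji}}\big)\xi_A$. The $[0,A,D]$ span a subalgebra $\mc A^+$, in which those with $D\ne0$ span an ideal with quotient $\mc A^0$. So every polynomial $\GL_l$-module $N$ is an $\mc A^+$-module, and by \eqref{eq.pbw}
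$$\mc A\otimes_{\mc A^+}N=\bigoplus_Cq^C\otimes N.$$
In particular $\mc V(\lambda)=\mc A\otimes_{\mc A^+}V(\lambda)$ has the character
\begin{equation}\label{eq.standard}
\ch\mc V(\lambda)=s_\lambda\prod_{i\le j}(1-x_ix_j)^{-1}.
\end{equation}
A proper submodule of $\mc A\otimes_{\mc A^+}L(\lambda)$ is zero in degree $|\lambda|$, so this module has a unique irreducible quotient $\mc L(\lambda)$. It is $L(\lambda)$ in degree $|\lambda|$ and zero in all degrees outside $|\lambda|+2\mb N$. Every irreducible $\mc A$-module is of this form, since its piece of lowest degree is killed by the $\Delta^{(D)}$, $D\ne0$, and contains some $L(\lambda)$. We put
$$\kappa_{\alpha\lambda}=\dim1_\alpha\mc L(\lambda).$$

\begin{prop}\label{prop.mult}
For $\alpha\in\Omega_r$ we have $\mc M(\alpha)\cong\bigoplus_{\lambda\in\Omega_r^+}\mc Y(\lambda)^{\oplus\kappa_{\alpha\lambda}}$. In particular the multiplicities do not depend on $r$.
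\end{prop}
\begin{proof}
The irreducible modules of the algebra \eqref{eq.SB} are the nonzero $f_r\mc L(\lambda)$, that is, those with $\lambda\in\Omega_r^+$. By Fitting's theorem they correspond to the isomorphism classes of indecomposable summands $\mc Y'(\lambda)$ of $\bigoplus_\alpha\mc M(\alpha)$, and $\mc Y'(\lambda)$ has multiplicity $\dim e\mc L(\lambda)$ in the image of an idempotent $e$. It remains to show that $\mc Y'(\lambda)\cong\mc Y(\lambda)$.

Put $t=|\lambda|=r-2s$ and let $e\in1_\lambda\mc A^01_\lambda$ be a projection of $M(\lambda)$ onto $Y(\lambda)$. Its image in $\mc M(\lambda)$ is $\Ind Y(\lambda)$. The summand $Y(\lambda)$ corresponds to the irreducible $S(l,t)$-module $L(\lambda)$; see \cite[3.6]{Don}. So $\dim e\mc L(\lambda)=1$, and $e\mc L(\mu)=0$ for all other $\mu$ with $|\mu|\ge t$. Thus $\Ind Y(\lambda)$ is the direct sum of $\mc Y'(\lambda)$ and of modules $\mc Y'(\mu)$ with $|\mu|<t$. Since $\mc Y'(\mu)$ is a summand of $\mc M(\mu)$, Lemma~\ref{lem.hom}(ii) shows that the latter modules have no nonzero homomorphism to $Z_s\otimes Y(\lambda)$. So $\mc Y'(\lambda)$ is the only summand which is mapped onto $Z_s\otimes Y(\lambda)$.
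\end{proof}

\section{The multiplicity formula}\label{s.main}

Until Proposition~\ref{prop.generic} we assume that $\delta\in\mb F_p$. Let $n$ be a positive integer with $n=\delta$ in $k$, and let $E=k^n$ carry the symmetric bilinear form for which the standard basis $e_1,\ldots,e_n$ is orthonormal. Put
$$R_n=k[y_{ai}\mid1\le a\le n,\ 1\le i\le l]=\bigoplus_{\alpha\in\mb N^l}S^\alpha E,$$
where $S^\alpha E=S^{\alpha_1}E\otimes\cdots\otimes S^{\alpha_l}E$. A diagram in $\mc B(u,t)$, read from top to bottom, gives a linear map $E^{\otimes t}\to E^{\otimes u}$: a top edge contracts two factors and a bottom edge inserts $\sum_ae_a\otimes e_a$. So an element of $1_\beta\mc A1_\alpha$ gives a $\Sym_\alpha$-invariant map $E^{\otimes|\alpha|}\to S^\beta E$, and hence a map $S^\alpha E\to S^\beta E$. In this way $R_n$ is an $\mc A$-module.

Write $\partial_{ai}=\partial/\partial y_{ai}$. Then $q_{ij}$ acts as multiplication by $\sum_ay_{ai}y_{aj}$, and $\rho(g)$ is the substitution $y_{ai}\mapsto\sum_jg_{ji}y_{aj}$. Furthermore
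$$\Delta_{ij}=\sum_a\partial_{ai}\partial_{aj}\quad(i<j),\qquad\Delta_{ii}=\tfrac12\sum_a\partial_{ai}^2,\qquad\Delta^{(D)}=\prod_{i\le j}\frac{\Delta_{ij}^{D_{ij}}}{D_{ij}!},$$
where the right hand sides are formed over $\mb Z$ and then reduced modulo $p$.

\begin{lem}\label{lem.faithful}
If $n\ge|\alpha|+l$, then $1_\beta\mc A1_\alpha\to\Hom_k(S^\alpha E,S^\beta E)$ is injective. So an identity between operators holds in all $\mc A$-modules if it holds in all the $R_n$.
\end{lem}
\begin{proof}
Put $t=|\alpha|$. It suffices to show that the classes $(\pi,\phi,C)$ give linearly independent maps $E^{\otimes t}\to R_n$. Fix $\pi$ and $\phi$. Choose $a_1,\ldots,a_t\le t$ such that two of them are equal precisely when their positions are matched by $\pi$. The class $(\pi',\phi',C')$ sends $e_{a_1}\otimes\cdots\otimes e_{a_t}$ to zero unless $\pi'\subseteq\pi$. In that case the image is $q^{C'}\prod_hy_{a_h,\phi'(h)}$, where $h$ runs over the nodes not matched by $\pi'$.

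Consider this image as a polynomial in the $y_{ai}$ with $a\le t$, and take the coefficient of $\prod_hy_{a_h,\phi(h)}$, where $h$ now runs over the nodes not matched by $\pi$. The result is zero unless $(\pi',\phi')=(\pi,\phi)$, and then it is the monomial with exponent $C'$ in the polynomials $\sum_{a>t}y_{ai}y_{aj}$, $i\le j$. These polynomials are algebraically independent, because $n-t\ge l$ and every nonsingular symmetric $l\times l$ matrix which is not alternating has the form $g^Tg$. This proves the first assertion. The second follows, since $n$ can be increased by any multiple of $p$.
\end{proof}

Let $W$ be the vector space with basis $\partial_1,\ldots,\partial_l,y_1,\ldots,y_l$. For $w\in W$ and $1\le a\le n$, let $w_a$ be the corresponding linear combination of the endomorphisms $\partial_{ai}$ and $y_{ai}$ of $R_n$. Then $[w_a,w'_a]=\la w,w'\ra$ defines a symplectic form on $W$, and $w_a$ commutes with $w'_b$ for $a\ne b$. We identify $\Sp_{2l}$ with $\Sp(W)$ in such a way that $\partial_i$ has weight $\e_i$, and we write $P$ for $P_{\Sp_{2l}}$. This is the semidirect product of $\GL_l$ and the additive group of symmetric matrices, where a symmetric matrix $b$ fixes the $\partial_i$ and sends $y_i$ to $y_i+\sum_jb_{ij}\partial_j$.

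We let $g\in\GL_l$ act by the operator $\rho((g^T)^{-1})$, and we let $b$ act by
$$u(b)=\sum_D\Big(\prod_{i\le j}b_{ij}^{D_{ij}}\Big)\Delta^{(D)}=\exp\Big(\sum_{i\le j}b_{ij}\Delta_{ij}\Big).$$
This defines a rational action of $P$ on $R_n$, and
\begin{equation}\label{eq.conj}
gw_ag^{-1}=(gw)_a\qquad\text{for }g\in P\text{ and }w\in W.
\end{equation}
Indeed these are polynomial identities with integer coefficients, and over $\mb Q$ they are immediate from the exponential formula. By Lemma~\ref{lem.faithful}, $P$ acts rationally on every $\mc A$-module $M$, and $1_\alpha M$ is the weight space of weight $-\alpha$.

Now put $w\cdot w'=\sum_aw_aw'_a$. These endomorphisms come from operators which do not depend on $n$. Namely, $y_i\cdot y_j=q_{ij}$, $\partial_i\cdot\partial_j=\Delta_{ij}$ for $i<j$, $\partial_i\cdot\partial_i=2\Delta_{ii}$, and $y_i\cdot\partial_j$ is the image of a matrix unit under the differential of $\rho$. The remaining ones are given by $w\cdot w'-w'\cdot w=\delta\la w,w'\ra$. Define $\theta_{w,w'}\in\Lie\Sp(W)$ by
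$$\theta_{w,w'}(v)=\la w',v\ra w+\la w,v\ra w'.$$
Then $[w\cdot w',v_a]=\theta_{w,w'}(v)_a$ on $R_n$. Using \eqref{eq.conj} and Lemma~\ref{lem.faithful} we obtain in every $\mc A$-module
\begin{align}
[w\cdot w',v\cdot v']&=\theta_{w,w'}(v)\cdot v'+v\cdot\theta_{w,w'}(v'),\label{eq.bracket}\\
g(w\cdot w')g^{-1}&=gw\cdot gw'\qquad(g\in P).\label{eq.equiv}
\end{align}
Since $k$ is infinite, a $P$-stable subspace is stable under the $\xi_A$ and the $\Delta^{(D)}$. So, by \eqref{eq.pbw}, {\it the $\mc A$-submodules are the subspaces which are stable under $P$ and the operators $w\cdot w'$}.

If $p=2$, we put $z_i=q_{ii}$. For $w=\sum_i(\sigma_iy_i+\tau_i\partial_i)$ put $Q(w)=\sum_i\sigma_i\tau_i$. This is a quadratic form with polarization $\la\ ,\ \ra$. Since $\partial_{ai}^2=0$, we have
\begin{equation}\label{eq.square}
w\cdot w=\sum_i\sigma_i^2z_i+\delta Q(w).
\end{equation}
Let $P'=P\cap\SO(W,Q)$. It is the semidirect product of $\GL_l$ and the group of symmetric matrices with zero diagonal. For an $\mc A$-module $M$ we define
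$$\ov M=M\ \text{ if $p$ is odd},\qquad\ov M=M\big/\textstyle\sum_iz_iM\ \text{ if }p=2.$$
We distinguish three cases.
\begin{enumerate}[{\rm(a)}]
\item $p$ is odd, $G=\Sp_{2l}$ and $\mf d=\Lie G$.
\item $p=2$, $\delta=0$, $G=\Sp_{2l}$ and $\mf d=\Lie\SO(W,Q)$. This is the span of the $\theta_{w,w'}$, so it is $G$-stable.
\item $p=2$, $\delta=1$, $G=\Spin(W,Q)=\Spin_{2l}$ and $\mf d=\Lie G$.
\end{enumerate}

\begin{lem}\label{lem.structure}
Let $c\one$ be a weight of $G$ with $2c=-\delta$ in $k$, and let $M$ be an $\mc A$-module. Then $\ov M$ is a $(\mf d,P_G)$-module, in which the image of $1_\alpha M$ is the weight space of weight $c\one-\alpha$. Here $P_G$ acts through $P$, twisted by the character $c\one$. A $P_G$-stable subspace of $\ov M$ is $\mf d$-stable if and only if it is stable under the $w\cdot w'$.
\end{lem}
\begin{proof}
(a). The map $ww'\mapsto\theta_{w,w'}$ is a $G$-isomorphism $S^2W\to\mf d$. Let $\theta_{w,w'}$ act by $\frac12(w\cdot w'+w'\cdot w)$. By \eqref{eq.bracket} and \eqref{eq.equiv} this is a $P$-equivariant action of the Lie algebra $\mf d$. On the root vectors of $P$ it is the differential of the action of $P$. The $i^{\rm th}$ diagonal matrix unit of $\Lie\GL_l$ acts by
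$$-\tfrac12(y_i\cdot\partial_i+\partial_i\cdot y_i)=-y_i\cdot\partial_i+c,$$
which is the scalar $c-\alpha_i$ on $1_\alpha M$. This agrees with the twisted action of $P$.

Now let $p=2$. Since $\theta_{w,w}=0$, the $z_i$ commute with all $v\cdot v'$, so these operators act on $\ov M$. By \eqref{eq.equiv} and \eqref{eq.square} the span of the $z_i$ is normalized by $P'$, and by all of $P$ if $\delta=0$. On $\ov M$ we have $w\cdot w=\delta Q(w)$.

(b). The map $w\wedge w'\mapsto\theta_{w,w'}$ is a $G$-isomorphism $\bigwedge^2W\to\mf d$. Since $w\cdot w=0$ on $\ov M$, we can let $\theta_{w,w'}$ act by $w\cdot w'+c\la w,w'\ra$. The second term is a $G$-invariant linear form on $\mf d$, so it vanishes on $[\mf d,\mf d]$. Now we finish as in (a).

(c). The span of $1$ and the products $ww'$ in the Clifford algebra of $Q$ is a Lie algebra which contains $\mf d$. As a vector space it is the quotient of $k\oplus(W\otimes W)$ by the relations $w\otimes w=Q(w)$. Since $p=2$, its bracket is given by the formula \eqref{eq.bracket}. So we can let $ww'$ act on $\ov M$ by $w\cdot w'$. This action is equivariant for $P_G$, which maps onto $P'$. The root vectors $\partial_i\partial_j$ and $y_j\partial_i$, $i\ne j$, of $P_G$ act by the differential. Since $G$ is simply connected, the Lie algebra of its maximal torus is spanned by the brackets of opposite root vectors. For the roots $\e_i-\e_j$ and $\e_i+\e_j$ these brackets act on the image of $1_\alpha M$ by $\alpha_i+\alpha_j$ and $\alpha_i+\alpha_j+1$. As $2c$ is odd, these are the values of $c\one-\alpha$ on the coroots, modulo $2$.

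In all three cases the $w\cdot w'$ act on $\ov M$ as linear combinations of root vectors of $\mf d$ and of operators which are scalar on each weight space. This gives the last assertion.
\end{proof}

For a $p$-restricted partition $\nu$ such that $\nu[c]$ is dominant for $G$, put
$$\chi_G(\nu,c)=\sum_{\beta\in\mb N^l}\dim L_G(\nu[c])_{c\one-\beta}\,x^\beta .$$

\begin{thm}\label{thm.main}
Assume that $\delta\in\mb F_p$. Let $G=\Sp_{2l}$ if $p$ is odd and $G=\Spin_{2l}$ if $p=2$. Let $\lambda=\lambda^0+p\lambda^1\in\Lambda^+$, and let $c$ be the unique number such that $2c=-\delta$ in $k$ and $\lambda^0[c]$ is a restricted weight of $G$. Then
$$\ch\mc L(\lambda)=\Theta\cdot\chi_G(\lambda^0,c)\cdot\ell_{\lambda^1}(x_1^p,\ldots,x_l^p),$$
where $\Theta=\prod_{i=1}^l(1-x_i^2)^{-1}$ if $p=2$ and $\delta=1$, and $\Theta=1$ otherwise. For $\alpha\in\Omega_r$ and $\lambda\in\Omega_r^+$, the multiplicity $[\mc M(\alpha):\mc Y(\lambda)]$ is the coefficient of $x^\alpha$ in this series.
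\end{thm}
\begin{proof}
The last assertion follows from the first and Proposition~\ref{prop.mult}. Put $M=\mc L(\lambda)$ and $\mu=\lambda^0[c]$. The piece $L(\lambda)$ of lowest degree of $M$ maps injectively to $\ov M$. For the structure of Lemma~\ref{lem.structure} its image is a submodule for the parabolic subgroup, isomorphic to $L(\lambda)^*\otimes k_{c\one}=L_H(\lambda[c])$. Whenever Lemma~\ref{lem.pair} applies to $\ov M$, a comparison of the weight spaces of weight $c\one-\alpha$ gives
\begin{equation}\label{eq.bar}
\ch\ov M=\chi_G(\lambda^0,c)\cdot\ell_{\lambda^1}(x_1^p,\ldots,x_l^p).
\end{equation}

(a). Here $\ov M=M$ is an irreducible $(\mf d,P)$-module by Lemma~\ref{lem.structure}, and $L_G(\mu)$ is irreducible for $\mf d$ by (R1). So Lemma~\ref{lem.pair} applies.

(b). The subspace $\sum_iz_iM$ is stable under $P$ and the $w\cdot w'$, and it is zero in degree $|\lambda|$. So it is zero, and $\ov M=M$ is an irreducible $(\mf d,P)$-module. Since $c$ is an integer, the numbers $\mu_{l-1}\pm\mu_l\in\{0,1\}$ have the same parity. Hence $\mu_l=0$, and $\mu$ is also restricted for $\Sp_{2l}$. By (R4) the pull-back of $L_{\Sp_{2l}}(\mu)$ to $\Spin_{2l}$ is $L_{\Spin_{2l}}(\mu)$. So these modules have the same character, and by (R1) the first is irreducible for $\mf d$. Now apply Lemma~\ref{lem.pair} to the group $\Sp_{2l}$.

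(c). Let $U_0\cong\mb G_a^l$ be the subgroup of $P$ formed by the diagonal symmetric matrices $b$. It is normalized by the maximal torus, and $P=P'U_0$. By \eqref{eq.equiv} and \eqref{eq.square} we have
$$u(b)z_iu(b)^{-1}=z_i+b_{ii}.$$
So $M$ is a $U_0$-equivariant module over $k[z_1,\ldots,z_l]\cong k[U_0]$, where $U_0$ acts on itself by translation. By the fundamental theorem of Hopf modules, multiplication gives an isomorphism $k[z_1,\ldots,z_l]\otimes M^{U_0}\to M$. So $M^{U_0}\to\ov M$ is bijective and $\ch M=\Theta\ch\ov M$.

By (R1) and Lemma~\ref{lem.pair} it remains to show that $\ov M$ is an irreducible $(\mf d,P_G)$-module. Let $X\ne0$ be a submodule and put
$$N=\{m\in M\mid\text{the image of $gm$ in $\ov M$ lies in $X$ for all }g\in P\}.$$
Clearly $N$ is $P$-stable. It is stable under the $w\cdot w'$, because $g(w\cdot w')m=(gw\cdot gw')gm$ and $X$ is stable under these operators. So $N$ is an $\mc A$-submodule. Since $P=P'U_0$ and $X$ is $P'$-stable, $N$ contains every $m\in M^{U_0}$ whose image lies in $X$. Therefore $N\ne0$, so $N=M$ and $X=\ov M$.
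\end{proof}

We complete the result by treating the other values of $\delta$.

\begin{prop}\label{prop.generic}
If $\delta\notin\mb F_p$, then $\ch\mc L(\lambda)=\ell_\lambda\prod_{i\le j}(1-x_ix_j)^{-1}$.
\end{prop}
\begin{proof}
Let $J_m$ be the ideal of $B_r$ spanned by the diagrams with at least $m$ horizontal edges in each row. By \cite[Prop.~1.2]{DT} and its proof, each $J_m$ is a direct factor of the algebra $B_r$. For $|\alpha|=r-2s$ we have $\mc M(\alpha)^m=J_{s+m}\mc M(\alpha)$, so the filtration in \eqref{eq.layers} splits. For the same reason the epimorphism $\Ind Y(\lambda)\to Z_s\otimes Y(\lambda)$, $|\lambda|=r-2s$, splits. So $\mc Y(\lambda)\cong Z_s\otimes Y(\lambda)$ by the proof of Proposition~\ref{prop.mult}. Now \eqref{eq.layers} gives $\kappa_{\alpha\lambda}=\sum_C\dim L(\lambda)_{\alpha-\wt C}$.
\end{proof}

\begin{remsnn}
1.\ Let $p$ be odd, $\delta\in\mb F_p$, $l=1$ and $\lambda=\emptyset$. Then $0\le c<p$ and $\ch\mc L(\emptyset)=1+x^2+\cdots+x^{2c}$. So $\mc Y(\emptyset)$ occurs in $\mc M((2i))$ precisely when $i\le c$. This agrees with the classical formula $\Delta^{(i)}(q^i)=n(n+2)\cdots(n+2i-2)$.\\
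2.\ Let $p=2$, $r=l=4$ and $\lambda=(1,1)$. For $\delta=0$ we have $\lambda[c]=(1,1,0,0)$. The multiplicity of $\mc Y(\lambda)$ in $B_4$ is then $2$, the dimension of the zero weight space of the $26$-dimensional irreducible module for $\Spin_8$. This agrees with the rank modulo $2$ of the Gram matrix of $\mc S(\lambda)$, which is the adjacency matrix of the octahedron.
\end{remsnn}

\section{The twisted permutation modules}\label{s.twisted}

In this section $p$ is odd and $\delta\in\mb F_p$. Let $k_{\rm sg}$ be the sign module. The {\it twisted permutation module} is $\widetilde{\mc M}(\alpha)=\Ind(k_{\rm sg}\otimes M(\alpha))$, and the {\it twisted Young module} $\widetilde{\mc Y}(\lambda)$ is defined like $\mc Y(\lambda)$, with $k_{\rm sg}\otimes Y(\lambda)$ in the place of $Y(\lambda)$; see \cite[1.2]{DT}.

\begin{thm}\label{thm.twisted}
Let $G=\Spin_{2l}$, $\alpha\in\Omega_r$ and $\lambda=\lambda^0+p\lambda^1\in\Omega_r^+$. Let $c$ be the unique number such that $2c=\delta$ in $k$ and $\lambda^0[c]$ is a restricted weight of $G$. Then $[\widetilde{\mc M}(\alpha):\widetilde{\mc Y}(\lambda)]$ is the coefficient of $x^\alpha$ in $\chi_G(\lambda^0,c)\cdot\ell_{\lambda^1}(x_1^p,\ldots,x_l^p)$.
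\end{thm}
\begin{proof}
We give the changes to the proof of case (a) of Theorem~\ref{thm.main}. Lemma~\ref{lem.hom} holds, with the same proof, for invariants and coinvariants twisted by the sign. This defines an algebra $\widetilde{\mc A}$. The stabilizer of a diagram in $\Sym_\alpha\times\Sym_\beta$ is generated by the interchanges of two edges of the same kind and colours, which are even, and the flips of horizontal edges whose ends have the same colour, which are odd. So $\widetilde{\mc A}$ has a basis of signed orbit sums $[C,A,D]$, where now $C_{ii}=D_{ii}=0$ for all $i$. Since tensoring with $k_{\rm sg}$ is an equivalence, the $[0,A,0]$ again span $\bigoplus_tS(l,t)$.

Let $n$ be even with $n=-\delta$ in $k$, and give $E$ a symplectic form with matrix $J$, where $J^2=-1$. Diagrams act on the tensor powers of $E$ by contractions and insertions, with signs that do not depend on $n$, and a permutation acts as its sign times the place permutation; see \cite{LZ}. So $\widetilde{\mc A}$ acts on $R_n$. For $i<j$ put
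$$q_{ij}=\sum_{a,b}J_{ab}y_{ai}y_{bj},\qquad\Delta_{ij}=\sum_{a,b}J_{ab}\partial_{ai}\partial_{bj}.$$
The classes $(\pi,\phi,C)$ give linearly independent maps for $n\ge2(|\alpha|+l)$. This is proved as in Lemma~\ref{lem.faithful}: we choose pairwise orthogonal hyperbolic planes, put the two basis vectors of one plane at each pair matched by $\pi$, and put one basis vector of a further plane at each unmatched node. Now $[C,A,D]$ and $q^C\xi_A\Delta^{(D)}$ are $\Sym_\alpha$-invariant signed sums of the same independent maps, and these maps form one orbit up to sign. So the two agree up to sign. After adjusting the signs of the basis we therefore have \eqref{eq.pbw}, and Proposition~\ref{prop.mult} follows as before.

For $w=\partial_i\in W$ we now put $w_a=\sum_bJ_{ab}\partial_{bi}$. Then $[w_a,w'_b]=J_{ab}(w,w')$ for a nondegenerate symmetric form on $W$. The operators $\rho((g^T)^{-1})$ and $\exp(\sum_{i<j}b_{ij}\Delta_{ij})$ give an action of the image of $P_G$ in $\SO(W)$ which satisfies \eqref{eq.conj}. Put $w\cdot w'=\sum_{a,b}J_{ab}w_aw'_b$. Then \eqref{eq.bracket} and \eqref{eq.equiv} hold with
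$$\theta_{w,w'}(v)=(w,v)w'-(w',v)w,$$
and $w\cdot w'+w'\cdot w=n(w,w')$. The map $w\wedge w'\mapsto\theta_{w,w'}$ is an isomorphism $\bigwedge^2W\to\Lie G$, and we let $\theta_{w,w'}$ act by $\frac12(w\cdot w'-w'\cdot w)$. The $i^{\rm th}$ diagonal matrix unit then acts on $1_\alpha M$ by $-\alpha_i-n/2=c-\alpha_i$. So, after twisting by $c\one$, an irreducible $\widetilde{\mc A}$-module $M$ is an irreducible $(\Lie G,P_G)$-module. The result follows from (R1) and Lemma~\ref{lem.pair}.
\end{proof}

\section{Applications}\label{s.appl}
\subsection{The summands of a permutation module}
In this subsection $\delta\in\mb F_p$. The first corollary is the analogue of Klyachko's formula. It reduces the multiplicities to those for $p$-restricted partitions and to the $p$-Kostka numbers of the symmetric group.

\begin{cor}\label{cor.klyachko}
For $\alpha\in\mb N^l$ and $\lambda=\lambda^0+p\lambda^1\in\Lambda^+$ we have
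$$\kappa_{\alpha\lambda}=\sum\kappa_{\beta\lambda^0}\,[M(\gamma):Y(\lambda^1)],$$
where the sum is over all $\beta,\gamma\in\mb N^l$ with $\beta+p\gamma=\alpha$ and $|\gamma|=|\lambda^1|$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm.main} we have $\ch\mc L(\lambda)=\ch\mc L(\lambda^0)\cdot\ell_{\lambda^1}(x_1^p,\ldots,x_l^p)$.
\end{proof}

For $\gamma\in\mb N^l$ and $\nu\in\Lambda^+$ we write $\gamma\trianglelefteq\nu$ if $|\gamma|=|\nu|$ and $\nu$ dominates the decreasing rearrangement of $\gamma$.

\begin{cor}\label{cor.criterion}
Let $\alpha\in\Omega_r$ and $\lambda\in\Omega_r^+$, and write $\lambda=\sum_{i\ge0}p^i\lambda(i)$ with all $\lambda(i)$ $p$-restricted. Let $G$ and $c$ be as in Theorem~\ref{thm.main} and put $\mu=\lambda(0)[c]$. Then $\mc Y(\lambda)$ is a summand of $\mc M(\alpha)$ if and only if
$$\alpha=\beta+2\eta+\sum_{i\ge1}p^i\gamma(i)$$
for some $\beta,\eta,\gamma(i)\in\mb N^l$ such that $\gamma(i)\trianglelefteq\lambda(i)$, $c\one-\beta$ is a weight of $V_G(\mu)$, and $\eta=0$ unless $p=2$ and $\delta=1$. For odd $p$ the condition on $\beta$ says that $|\beta|\equiv|\lambda(0)|\pmod2$ and
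$$\sum_{i\in I}|c-\beta_i|\le\mu_1+\cdots+\mu_{|I|}\qquad\text{for all }I\subseteq\{1,\ldots,l\}.$$
\end{cor}
\begin{proof}
By Premet's theorem \cite{Premet}, a restricted irreducible module has the same set of weights as the Weyl module if the root system is simply laced, or if it is of type $C$ and $p$ is odd. We apply this to $L_G(\mu)$ and to the $L(\lambda(i))$. The first assertion now follows from Theorem~\ref{thm.main} and (R3). The second is the usual description of the weights of a Weyl module in type $C$.
\end{proof}

\subsection{The decomposition numbers of $S_B(l,r,\delta)$}
Order $\Omega_r^+$ by putting $\mu\le\lambda$ if $|\mu|>|\lambda|$ or $\mu\trianglelefteq\lambda$. By the universal property of $V(\lambda)$, the module $\mc V(\lambda)$ is the largest quotient $M$ of $\mc A1_\lambda$ such that $1_\alpha M\ne0$ implies $|\alpha|>|\lambda|$ or $\alpha\trianglelefteq\lambda$. So the $f_r\mc V(\lambda)$, $\lambda\in\Omega_r^+$, are the standard modules of $S_B(l,r,\delta)$. Put
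$$d_{\lambda\mu}=[f_r\mc V(\lambda):f_r\mc L(\mu)].$$
The matrix $(\kappa_{\alpha\mu})_{\alpha,\mu\in\Omega_r^+}$ is unitriangular. So, for all $p$ and $\delta$, the $d_{\lambda\mu}$ are determined by Theorem~\ref{thm.main}, Proposition~\ref{prop.generic} and the congruence
\begin{equation}\label{eq.decomp}
s_\lambda\prod_{i\le j}(1-x_ix_j)^{-1}\equiv\sum_{\mu\in\Omega_r^+}d_{\lambda\mu}\ch\mc L(\mu)
\end{equation}
modulo terms of degree $>r$. For odd $p$ there is a formula without cancellations.

\begin{thm}\label{thm.decomp}
Let $\mu=\mu^0+p\mu^1\in\Omega_r^+$.
\begin{enumerate}[{\rm(i)}]
\item In the Grothendieck group of $B_r$ we have $[\mc Y(\mu)]=\sum_{\lambda\in\Omega_r^+}d_{\lambda\mu}[\mc S(\lambda)]$.
\item Assume that $p$ is odd and $\delta\in\mb F_p$, and put $G=\Sp_{2l}$. Let $m\ge r+p$ be an integer with $2m=-\delta$ in $k$. Let $c$ be the number attached to $\mu^0$ in Theorem~\ref{thm.main} and put $m'=(m-c)/p$. Then for $\lambda\in\Omega_r^+$
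$$d_{\lambda\mu}=\sum_\sigma\big[V_G(\lambda[m]):L_G((\mu^0+p\sigma)[m])\big]\cdot\big[L_G(\sigma[m']):L_H(\mu^1[m'])\big].$$
Here $\sigma$ runs over the elements of $\Lambda^+$ with $|\sigma|\le|\mu^1|$, and the second factor is a composition multiplicity for $H=\GL_l$. In particular, if $\mu$ is $p$-restricted, then $d_{\lambda\mu}=[V_G(\lambda[m]):L_G(\mu[m])]$.
\end{enumerate}
\end{thm}
\begin{proof}
(i). The functors $Z_s\otimes-$ are exact, since $Z_s$ is a free right module for the symmetric group. So \eqref{eq.layers}, Young's rule and \eqref{eq.standard} give
$$[\mc M(\alpha)]=\sum_\lambda\dim(1_\alpha\mc V(\lambda))\,[\mc S(\lambda)]=\sum_\mu\kappa_{\alpha\mu}\sum_\lambda d_{\lambda\mu}[\mc S(\lambda)].$$
Compare this with Proposition~\ref{prop.mult} and use that $(\kappa_{\alpha\mu})$ is unitriangular.

(ii). In the characters of the modules $V_G(\nu[m])$ and $L_G(\nu[m])$ we write $x^\alpha$ for the weight $m\one-\alpha$. Group the terms of Weyl's character formula for $V_G(\lambda[m])$ according to the cosets of $\Sym_l$. The trivial coset contributes the left hand side of \eqref{eq.decomp}. Any other coset changes the sign of at least one coordinate of $\lambda[m]+(l,\ldots,1)$. So it only contributes terms of degree at least $|\lambda|+2(m-\lambda_1+1)$, which is greater than $r$.

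The composition factors of $V_G(\lambda[m])$ have the form $L_G(\nu[m])$, with $\nu\in\Lambda^+$ and $|\nu|\equiv r\pmod 2$. Such a factor only contributes terms of degree $\ge|\nu|$, so we may assume that $\nu\in\Omega_r^+$. Let $c_\nu$ be the number attached to $\nu^0$ and put $m_\nu=(m-c_\nu)/p$. From $m\ge r+p$ and \eqref{eq.restricted} we get $m_\nu\ge\nu^1_1$. So
$$\nu[m]=\nu^0[c_\nu]+p\,\nu^1[m_\nu]$$
with $\nu^0[c_\nu]$ restricted and $\nu^1[m_\nu]$ dominant. We apply (R3) and restrict the second factor to $H$. By Theorem~\ref{thm.main} the character of $L_G(\nu[m])$ is then
$$\sum_{\tau\in\Lambda^+}\big[L_G(\nu^1[m_\nu]):L_H(\tau[m_\nu])\big]\ch\mc L(\nu^0+p\tau),$$
and only $\tau$ with $|\tau|\ge|\nu^1|$ occur. The formula follows by collecting the coefficient of $\ch\mc L(\mu)$.
\end{proof}

\subsection{The irreducible characters of the symplectic group}
Theorem~\ref{thm.main} can also be read in the other direction.

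\begin{cor}\label{cor.converse}
Assume that $p$ is odd. Let $\mu$ be a restricted weight of $G=\Sp_{2l}$ and let $\nu$ be a weight of $V_G(\mu)$. Put
$$\delta=-2\mu_1,\qquad\lambda=(\mu_1-\mu_l,\ldots,\mu_1-\mu_1),\qquad\alpha=\mu_1\one-\nu,$$
and let $r\ge3$ be such that $\alpha\in\Omega_r$. Then $\dim L_G(\mu)_\nu$ is the multiplicity of $\mc Y(\lambda)$ in the $B_r(\delta)$-module $\mc M(\alpha)$.
\end{cor}
\begin{proof}
The partition $\lambda$ is $p$-restricted and $\lambda[\mu_1]=\mu$, so $c=\mu_1$. Since $\nu$ is a weight of $V_G(\mu)$, we have $\alpha\in\mb N^l$ and $|\alpha|-|\lambda|\in2\mb N$. Now apply Theorem~\ref{thm.main}.
\end{proof}

\begin{remnn}
By (R3), the restricted irreducible characters of $\Sp_{2l}$ determine all its irreducible characters, and by (R2) they determine those of $\GL_l$. So, for fixed odd $p$ and fixed $l$, decomposing the permutation modules with at most $l$ parts for all Brauer algebras is the same problem as finding the irreducible characters of $\Sp_{2l}$. Riche and Williamson \cite{RW} have expressed the characters of the tilting modules of a reductive group by $p$-Kazhdan--Lusztig polynomials, and Sobaje \cite{Sob} has shown how to compute the irreducible characters from them. Both results hold for every $p$. So all the multiplicities and decomposition numbers above can be computed from $p$-Kazhdan--Lusztig polynomials.
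\end{remnn}

\end{document}
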